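\documentclass[10pt,prd,aps,nofootinbib,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathcal R}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\J}{\mathcal J}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\tr}{{\rm tr}\,}
\newtheorem{result}{Result}

\begin{document}

\title{Shaken in every frame: kinetic mixing, birefringence and the Einstein frame in Horndeski gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A scalar-tensor theory is called stirred if the metric equations remove all curvature from the scalar equation, and shaken otherwise. Bettoni and Zumalac\'arregui introduced this distinction and argued, without proof, that shaken theories have no Einstein frame. We carry out the removal of the Ricci curvature in closed form for the whole Horndeski action, quintic terms included, and prove their claim for local field redefinitions of any finite derivative order. On any open set of regular vacuum backgrounds the following properties coincide: the theory is stirred; it has an Einstein frame; gravitational waves are not birefringent; the quartic factor of the dispersion relation is reducible; the action is of generalized DBI type. We also show that shaken theories fall into two classes, separated by a Petrov invariant that can be read off from the wave cones. As a consequence, no local redefinition turns a theory with $G_{5,X}\neq0$, such as scalar-Gauss-Bonnet gravity, into a quartic one. The obstructions hold even for redefinitions that exist only on shell and only near a single solution.
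\end{abstract}

\maketitle

\section{Introduction}

The accelerated expansion of the universe and the observation of gravitational waves have made it possible to confront Einstein's theory with its alternatives over a wide range of scales. The most studied alternatives add one scalar field to the metric. Those with second order equations form Horndeski's theory \cite{Horndeski,DGSZ,KYY}, which contains Brans-Dicke gravity, the covariant Galileons and the coupling to the Gauss-Bonnet term. In almost all of these models each field equation contains second derivatives of both fields, so that it is not obvious what the scalar couples to or how it propagates.

This \emph{kinetic mixing} can be attacked in two ways. One may combine the equations so that the curvature drops out of the scalar equation, as was done for cubic theories in ref.~\cite{KGB}. Alternatively, one may look for an \emph{Einstein frame}, that is, new variables in which gravity has the Einstein-Hilbert action and the scalar is minimally coupled.

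Bettoni and Zumalac\'arregui \cite{BZ} extended the first method, which they named covariant debraiding, to quartic theories. They found a leftover coupling to the Weyl tensor, absent in generalized Dirac-Born-Infeld (DBI) Galileons, and called theories \emph{shaken} or \emph{stirred} according to whether any curvature survives. They left the debraiding of quintic theories open. They also argued that the Weyl coupling forbids an Einstein frame, while stating that their argument is not a proof. This claim was known for transformations $\tilde g_{\mu\nu}=C(\phi)g_{\mu\nu}+D(\phi)\phi_{,\mu}\phi_{,\nu}$ \cite{BL}, and an unremovable mixing had been noticed in the decoupling limit of massive gravity \cite{dRG}. However, the supply of invertible redefinitions is much larger. They can depend on first \cite{ZGB}, second \cite{TMM} and arbitrarily high \cite{Takahashi} derivatives of the scalar, and the question cannot be settled by trying one ansatz after another.

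A separate line of work concerns waves on arbitrary backgrounds \cite{TO,DFL,EZ}. Its most general result is due to Reall \cite{Reall}. He showed that the characteristic polynomial of any Horndeski theory is the product of a quadric, given by an effective metric, and a quartic that involves a Weyl-like tensor. He also observed that the quartic factorizes in simple theories and on symmetric backgrounds, but not generically.

In this work we connect the two subjects and use the connection to settle the frame problem. When the curvature is decomposed with respect to the effective metric, every Horndeski theory can be debraided in closed form, and the coefficient of the leftover curvature is Reall's Weyl-like tensor. We prove that in every shaken theory the quartic is irreducible on a dense set of backgrounds. Local redefinitions cannot remove a wave cone, so an Einstein frame is impossible. The same cones distinguish quartic from quintic theories, which leads to the three classes of table~\ref{tab}. No local redefinition of finite order, defined near any regular solution, lowers the class of a theory.

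Section~\ref{sec:simple} presents the field equations and the simplest cases, and section~\ref{sec:general} debraids the general theory. In section~\ref{sec:cons} we derive the consequences for wave propagation and for changes of frame. Section~\ref{sec:beyond} extends them beyond Horndeski, and section~\ref{sec:concl} contains our conclusions. Three appendices give the variation of the action and two technical steps. We work in four dimensions with signature $-+++$ and $X=-\frac12\phi_{,\mu}\phi^{,\mu}$. The functions in the action are assumed smooth in the region of the $(\phi,X)$ plane under consideration, which need not contain $X=0$.

\begin{table}[t]
\begin{center}
\begin{tabular}{lccc}
\hline\hline
 & Class 0 (stirred) & Class 1 (shaken) & Class 2 (shaken)\\ \hline
Definition & $G_{5,X}\equiv0,\ \kappa\equiv0$ & $G_{5,X}\equiv0,\ \kappa\neq0$ & $XG_{5,X}\neq0$\\
Examples & Brans-Dicke, cubic, DBI & quartic Galileon & quintic Galileon, Gauss-Bonnet\\
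Leftover curvature & none & linear & quadratic\\
Generic wave cones & two quadrics & quadric, irreducible quartic & quadric, irreducible quartic\\
Petrov invariant $\chi$ & $0$ & $0$ & generically nonzero\\
Einstein frame & yes & no & no\\ \hline\hline
\end{tabular}
\end{center}
\caption{The three frame-independent classes of Horndeski theories. Here $\kappa=\frac12\partial_X^2(G_4-XG_{5,\phi})^2$, and $\chi$ is defined in eq.~(\ref{chi}).\label{tab}}
\end{table}

\section{Kinetic mixing: notation and simple cases}\label{sec:simple}

\subsection{The field equations}

The antisymmetric structure of the theory is best handled with differential forms (see ref.~\cite{forms} for a related formalism). Introduce anticommuting variables $\theta^\mu,\bar\theta^\mu$. To a symmetric tensor $A$, and to a tensor $F$ with the symmetries of the Riemann tensor, we associate
\be
A=A_{\mu\nu}\theta^\mu\bar\theta^\nu,\qquad F=\tfrac12F_{\mu\alpha\nu\beta}\,\theta^\mu\bar\theta^\nu\theta^\alpha\bar\theta^\beta .
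\ee
These objects commute, and the product of two symmetric tensors is a tensor of Riemann type. We write $g,\Psi,\Phi,\R$ for the objects built from $g_{\mu\nu}$, $\phi_{,\mu}\phi_{,\nu}$, $\phi_{;\mu\nu}$ and the Riemann tensor. Note that $\Psi^2=0$. A product of maximal degree defines a scalar through the generalized Kronecker delta,
\be
[A_1A_2A_3A_4]=\delta^{\mu_1\mu_2\mu_3\mu_4}_{\nu_1\nu_2\nu_3\nu_4}\,(A_1)^{\nu_1}_{\mu_1}\cdots(A_4)^{\nu_4}_{\mu_4}.
\ee
For instance $[g^4]=24$, $[\Phi g^3]=6\Box\phi$, $[g^2\R]=2R$ and $[Ag\R]=-2G^{\mu\nu}A_{\mu\nu}$, while $[\R^2]$ is the Gauss-Bonnet scalar. Subscripts $g,\Phi,\R$ denote formal derivatives of a polynomial in these objects, and subscripts $\phi,X$ denote derivatives of its coefficients.

The Horndeski action is $\int d^4x\sqrt{-g}\,[L]$, where
\be\label{L}
L=\tfrac1{24}G_2g^4+\tfrac16G_3\Phi g^3+\tfrac12\big(G_4\R+G_{4,X}\Phi^2\big)g^2-\tfrac12\big(G_5\Phi\R+\tfrac13G_{5,X}\Phi^3\big)g .
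\ee
The $G_i(\phi,X)$ are normalized as in ref.~\cite{BZ}, and matter is minimally coupled. We set $\delta g_{\mu\nu}=2h_{\mu\nu}$. As shown in appendix~\ref{app:eqs}, the field equations are
\begin{align}
&[h\,(q\R+S)]+T^{\mu\nu}h_{\mu\nu}=0\quad\text{for all }h,\label{metric}\\
&\E_\phi\equiv\big[U-\tfrac12S_\Phi\R-\tfrac14c\,\R^2\big]=0 .\label{scalar}
\end{align}
The tensor $q$ is the effective metric of ref.~\cite{Reall},
\be\label{q}
q=ag+b\Psi+c\Phi,\qquad a=G_4-2XG_{4,X}+XG_{5,\phi},\quad b=G_{5,\phi}-G_{4,X},\quad c=XG_{5,X}.
\ee
The forms $S$ and $U$ contain no curvature. The first is
\be\label{S}
S=\big(a_Xg+b_X\Psi+\tfrac13c_X\Phi\big)\Phi^2+(d_1g+d_2\Psi)g\Phi+(d_3g+d_4\Psi)g^2 .
\ee
The coefficients $d_i(\phi,X)$ and the form $U$ are given in the appendix. It is convenient to collect the sources of curvature in a single tensor $\tau^{\mu\nu}$, defined by
\be
\tau^{\mu\nu}h_{\mu\nu}=T^{\mu\nu}h_{\mu\nu}+[hS].
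\ee

\subsection{Brans-Dicke and cubic theories}

If $G_4=G_4(\phi)$ and $G_5=0$, then $q=G_4g$ and the metric equation is $2G_4G^{\mu\nu}=\tau^{\mu\nu}$. Since $S_\Phi=(d_1g+d_2\Psi)g$, only the Einstein tensor enters the scalar equation, which becomes
\be
[U]+\frac{1}{2G_4}\,\tau^{\mu\nu}\big(d_1g_{\mu\nu}+d_2\phi_{,\mu}\phi_{,\nu}\big)=0 .
\ee
This reproduces the conformal and disformal matter couplings of refs.~\cite{KGB,BZ}. The substitution works for two reasons:
\begin{enumerate}
\item The metric equation fixes the trace part of the curvature.
\item The coefficient of the curvature in the scalar equation is itself a pure trace.
\end{enumerate}
We will see that the first property holds in every theory, provided that traces are taken with $q$. The second holds only in special ones.

\section{Kinetic mixing in general Horndeski theories}\label{sec:general}

\subsection{The debraided equation}

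Assume that $\Delta\equiv\det q_{\mu\nu}/\det g_{\mu\nu}\neq0$. From here on $q^{\mu\nu}$ is the inverse of $q_{\mu\nu}$, and it is used to raise indices and to form traces and full contractions (denoted by a dot). The tensors $T^{\mu\nu}$ and $\tau^{\mu\nu}$ keep their definitions.

Every tensor of Riemann type is uniquely the sum of a $q$-traceless tensor, its \emph{Weyl part}, and $q$ times a symmetric tensor. The bracket equals $\Delta$ times the bracket built with $q$ in place of $g$. Hence, for symmetric $A,A'$ and traceless $W,W'$,
\be\label{ids}
\begin{gathered}
qW=0,\qquad [AA'q^2]=2\Delta(\tr A\,\tr A'-A\cdot A'),\\
[AA'W]=2\Delta\,W_{\mu\alpha\nu\beta}A^{\mu\nu}A'^{\alpha\beta},\qquad [WW']=\Delta\,W\cdot W' .
\end{gathered}
\ee
We decompose
\be
\R=\W+qP,\qquad S_\Phi=K_0+qV_0,
\ee
with $\W$ and $K_0$ traceless. Then $\W$ drops out of eq.~(\ref{metric}), which reads $[hq^2P]=-\tau^{\mu\nu}h_{\mu\nu}$. By (\ref{ids}) its unique solution is
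\be\label{P}
P_{\mu\nu}=\frac1{2\Delta}\Big(q_{\mu\alpha}q_{\nu\beta}-\frac13q_{\mu\nu}q_{\alpha\beta}\Big)\tau^{\alpha\beta}.
\ee
Inserting this in (\ref{scalar}) gives the debraided equation of an arbitrary Horndeski theory,
\be\label{deb}
[U]+\underbrace{\frac12\tau^{\mu\nu}\Big(V_0+\frac c2P\Big)_{\mu\nu}}_{\text{matter and self-couplings}}
-\underbrace{\frac\Delta2K_0\cdot\W-\frac{c\Delta}4\,\W\cdot\W}_{\text{leftover curvature}}=0 .
\ee
Its main features are the following:
\begin{enumerate}
\item Equations (\ref{P}) and (\ref{deb}) are algebraically equivalent to the original system. Taken together, they neither add nor lose solutions.
\item The only curvature left is $\W$, whose ten components are not constrained by the metric equations.
\item The derivative of the left hand side with respect to $\W$ is $-\Delta K/2$, where
\be\label{K}
K=K_0+c\,\W
\ee
will be called the \emph{mixing tensor}. It is the Weyl part of $B\equiv S_\Phi+c\R=K+qV$, with $V=V_0+cP$.
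\end{enumerate}
We call a theory stirred near a configuration if, given the metric equations, its scalar equation is equivalent there to an equation without curvature. This is impossible where $K\neq0$. Indeed, a small change of $\W$ at fixed $\phi,\phi_{,\mu},\Phi,T^{\mu\nu}$ then violates the scalar equation while preserving the metric equations.

\subsection{Quartic theories}

Suppose that $G_{5,X}\equiv0$ in some region. Up to changes in $G_2$ and $G_3$, the quintic term is then equivalent to replacing $G_4$ by $\bar G_4=G_4-XG_{5,\phi}$ \cite{KYY}. We have $c=0$, $a=\bar G_4-2X\bar G_{4,X}$, $b=-\bar G_{4,X}$ and $\Delta=a^3\bar G_4$. Moreover
\be
a_Xb-ab_X=\bar G_{4,X}^2+\bar G_4\bar G_{4,XX}=\tfrac12\partial_X^2\bar G_4^2\equiv\kappa .
\ee
Substitute $g=(q-b\Psi)/a$ and use $\Psi^2=0$. The forms $g^2$ and $g\Psi$ become multiples of $q$, and
\be\label{ab}
a_Xg+b_X\Psi=\frac{a_X}{a}\,q-\frac\kappa a\,\Psi .
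\ee
Therefore
\be\label{K4}
K=-\frac{2\kappa}{a}\,(\Psi\Phi)_{\rm Weyl}.
\ee
The curvature enters the left hand side of (\ref{deb}) through the single term
\be\label{elec}
\frac{2\kappa\Delta}{a}\,E\cdot\Phi,\qquad E_{\mu\nu}=\W_{\mu\alpha\nu\beta}n^\alpha n^\beta,\qquad n^\mu=q^{\mu\nu}\phi_{,\nu}.
\ee
The factor $\kappa$ agrees with the Weyl coupling of ref.~\cite{BZ}. If $X\neq0$ the vector $n$ is not null, since $n\cdot n=-2X/\bar G_4$. The electric part $E$ then ranges over all traceless symmetric tensors orthogonal to $n$, a space of dimension five. In particular, for $\kappa\neq0$ the linear map $\Phi\mapsto K$ has rank five.

If $\kappa\equiv0$, then locally $\bar G_4^2=\alpha(\phi)+\beta(\phi)X$. These are the DBI-like theories. For them $K\equiv0$, and eq.~(\ref{deb}) is free of curvature for any $T^{\mu\nu}$.

\subsection{Quintic theories}

If $c\neq0$, the leftover curvature in (\ref{deb}) can be written as $-\frac{\Delta}{4c}(K\cdot K-K_0\cdot K_0)$. At fixed $\phi,\phi_{,\mu},\Phi,T^{\mu\nu}$ we may use $K$ in place of $\W$, and the scalar equation takes the form
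\be\label{quadric}
K\cdot K=\text{constant}.
\ee
As an example, consider the Lagrangian $\frac12M_p^2R+X+f(\phi)[\R^2]$. Here $q_{\mu\nu}=\frac12M_p^2g_{\mu\nu}-4f_{;\mu\nu}$ and $c=-4f'$, while $\tau^{\mu\nu}$ is the sum of the matter and canonical scalar stress tensors. The debraided equation is
\be
\Box\phi+f'\big(\Delta\,\W\cdot\W-\tau^{\mu\nu}P_{\mu\nu}\big)=0 ,
\ee
which is exact in the coupling and quadratic in the matter source.

We have thus met the three cases of table~\ref{tab}. An open region of the $(\phi,X)$ plane is of \emph{class 0} if $G_{5,X}$ and $\kappa$ vanish on it, of \emph{class 1} if $G_{5,X}$ vanishes and $\kappa\neq0$, and of \emph{class 2} if $c\neq0$. The union of such regions is dense in the domain of the theory.

\section{Consequences of kinetic mixing}\label{sec:cons}

In this section we set $T^{\mu\nu}=0$. By a \emph{background} we mean values of $(\phi,\phi_{,\mu},\Phi,\R)$ at a point that satisfy the field equations. By a \emph{solution} we mean a formal Taylor series that solves them to all orders, such as the series of any smooth solution.

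\subsection{Wave cones}

We first recover Reall's characteristic polynomial \cite{Reall} in the variables of the debraided equation. Let $\xi_\mu$ be a complex covector, $\Xi_{\mu\nu}=\xi_\mu\xi_\nu$ and $\xi^2=q^{\mu\nu}\xi_\mu\xi_\nu$. For a perturbation $(h,\varphi)$ the highest derivative terms are $\delta\R=-2\Xi h$ and $\delta\Phi=\Xi\varphi$. The principal symbol of eqs.~(\ref{metric}) and (\ref{scalar}) is thus the quadratic form
\be
\sigma(\xi)=\big[\Xi\,(-2qh^2+2Bh\varphi+Y\varphi^2)\big],\qquad Y=U_\Phi-\tfrac12S_{\Phi\Phi}\R .
\ee
It does not depend on the gauge directions $h_{\mu\nu}=\xi_{(\mu}\zeta_{\nu)}$. Write $h=\hat h+\frac12V\varphi$, and for $\xi^2\neq0$ choose the gauge $\hat h_{\mu\nu}\xi^\nu=0$. Using $B=K+qV$ and (\ref{ids}) we find
\be\label{sigma}
\sigma=2\Delta\,\xi^2\big(\hat h\cdot\hat h-(\tr\hat h)^2\big)+4\Delta\,(k\cdot\hat h)\,\varphi+Z\varphi^2 ,
\ee
where
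\be\label{Z}
k_{\alpha\beta}=K_{\mu\alpha\nu\beta}\xi^\mu\xi^\nu,\qquad Z(\xi)=\big[\Xi\,(Y+KV+\tfrac12qV^2)\big].
\ee
The tensor that obstructs debraiding is therefore the one that mixes the scalar with the graviton.

Since $k$ is transverse and traceless, $\sigma$ is stationary in $\hat h$ at $\hat h=-k\varphi/\xi^2$, where it equals $Q\varphi^2/\xi^2$ with
\be\label{Q}
Q(\xi)=\xi^2Z(\xi)-2\Delta\,k\cdot k .
\ee
In an orthonormal transverse basis the determinant of $\sigma$ is then proportional to $(\xi^2)^5Q$. We will need it in the axial gauge $h_{0\mu}=0$. The transverse projections of the three covectors $dx^i$ have Gram determinant proportional to $\xi_0^2/\xi^2$, and its fourth power appears in the change of basis for symmetric tensors. Thus, up to a nonzero constant,
\be\label{p}
\det\sigma_{\rm axial}=\xi_0^8\,p(\xi),\qquad p(\xi)=\xi^2\,Q(\xi).
\ee

We call a background \emph{regular} if $\Delta>0$, so that $q$ is Lorentzian up to an overall sign, and $Q\not\equiv0$. The second condition only requires that some direction be non-characteristic. Neither weak coupling nor hyperbolicity is assumed.

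Let $\Upsilon_{ABCD}$ be the Weyl spinor of $K$ with respect to $q$ \cite{PR}. A complex null covector is a product $o_A\tilde o_{A'}$, and on the null cone
\be\label{cone}
Q\ \propto\ k\cdot k\ \propto\ \big(\Upsilon_{ABCD}o^Ao^Bo^Co^D\big)\big(\bar\Upsilon_{A'B'C'D'}\tilde o^{A'}\tilde o^{B'}\tilde o^{C'}\tilde o^{D'}\big),
\ee
with nonzero constants of proportionality. This has two consequences:
\begin{enumerate}
\item $\xi^2$ divides $Q$ if and only if $K=0$. In that case $p=(\xi^2)^2Z$: both graviton polarizations share the cone of $q$, and $Z$ is the acoustic metric of the scalar. Otherwise the cone of $q$ is a simple factor of $p$, and we say that gravitational waves are birefringent.
\item The two cones $\xi^2=0$ and $Q=0$ determine $\Upsilon$ up to a nonzero complex factor.
\end{enumerate}
Regard $\Upsilon$ as a traceless complex $3\times3$ matrix and define
\be\label{chi}
I=\tr\Upsilon^2,\qquad J=\tr\Upsilon^3,\qquad \chi={\rm Im}\,\big(I^3\bar J^2\big).
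\ee
Under $\Upsilon\to\lambda\Upsilon$ we have $\chi\to|\lambda|^{12}\chi$, so the cones determine whether $\chi$ vanishes. We also recall that $K\cdot K\propto{\rm Re}\,I$, a quadratic form of signature $(5,5)$.

In classes 0 and 1 one always has $\chi=0$. To see this, take $n$ non-null. Because of the factor $\Psi$, only the components of $\Phi$ orthogonal to $n$ contribute to (\ref{K4}). Hence $K$ is invariant under the reflection $n\to-n$. A reflection conjugates $I$ and $J$, so both are real. The case $n\cdot n=0$ follows by continuity.

\subsection{Absence of an acoustic metric}

On an isotropic background $K$ vanishes in every theory, and the scalar has a cone of its own. In shaken theories this is exceptional.

\begin{result}\label{r1}
Arbitrarily close to any regular background of class 1 or 2 there is a background on which $Q$ is irreducible over $\mathbb C$. In class 2 it can be chosen so that, in addition, $\chi\neq0$.
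\end{result}

The difficulty is that the backgrounds have to satisfy the scalar equation. We treat the two classes in turn.

\paragraph*{Class 1.} Appendix~\ref{app:formal} shows that, near a regular background, we can vary $(\phi,\phi_{,\mu})$ freely, and that for fixed $(\phi,\phi_{,\mu})$ the backgrounds form a manifold of dimension 19. We first move to $X\neq0$. In the 20-dimensional space of $(\Phi,\W)$, the condition $K=0$ has codimension five, so we can also move to $K\neq0$.

Now hold $\phi,\phi_{,\mu},\Phi$ fixed and vary $\W$. This leaves $q,P,K,V$ unchanged. By (\ref{elec}), the scalar equation imposes one linear condition on $E$, which is therefore free to move in an affine space of dimension four. By (\ref{ab}), the $\W$-dependent part of $Y$ is $(\kappa/a)\Psi\W$, so that
\be\label{ZE}
Z=Z_0+\frac{2\kappa\Delta}{a}\,E_{\mu\nu}\xi^\mu\xi^\nu
\ee
with $Z_0$ fixed. The restriction (\ref{cone}) of $Q$ to the null cone is a fixed nonzero polynomial in $(o,\tilde o)$. Up to scale it has finitely many divisors. If $Q$ is reducible, there are then two possibilities:
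\begin{enumerate}
\item $Q$ is a product of two quadrics. A quadric is determined by its restriction to the cone up to a multiple of $\xi^2$. Hence $Q=(A_1+\lambda_1\xi^2)(A_2+\lambda_2\xi^2)$, with $(A_1,A_2)$ taken from a finite list. Two values of $Z$ that correspond to the same pair differ by a combination of $A_1$, $A_2$ and $\xi^2$. Such differences span at most three dimensions.
\item $Q$ has a linear factor $\ell$, which again belongs to a finite list. If two values of $Z$ give the same $\ell$, then $\ell$ divides their difference. By (\ref{ZE}) this difference depends only on the three components of $\xi$ orthogonal to $n$. The quadrics in three variables that are divisible by $\ell$ span at most three dimensions.
\end{enumerate}
The values of $E$ with reducible $Q$ thus lie in finitely many affine subspaces of dimension at most three. These cannot fill an open set in four dimensions.

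\paragraph*{Class 2.} Hold $\phi,\phi_{,\mu},\Phi$ fixed, so that $q$, $P$ and $V$ are fixed. The backgrounds are the real points of the quadric $\mathcal C=\{K\cdot K=C_0\}\subset\mathbb C^{10}$ of eq.~(\ref{quadric}). This quadric is irreducible. Since the signature is $(5,5)$, every neighbourhood of a real point contains a real nine-dimensional piece of $\mathcal C$, and no proper algebraic subset of $\mathcal C$ contains such a piece.

The coefficients of $Q$ are polynomials in $K$, and so is $\chi$. Reducible quartics, together with zero, form a closed algebraic set, because they are the image of a projective variety under multiplication. It is therefore enough to show that $Q$ is irreducible at one complex point of $\mathcal C$, and that $\chi\neq0$ at one point.

Given $K_1\neq0$ with $K_1\cdot K_1=0$, choose $K_2$ with $K_2\cdot K_2=0$ and $K_1\cdot K_2=\frac12$. Then $K=tK_1+(C_0/t)K_2$ lies on $\mathcal C$. Since $Z$ is at most linear in $K$, for $t\to\infty$ we have
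\be
t^{-2}Q\to-2\Delta\,k_1\cdot k_1,\qquad t^{-12}\chi\to\chi(K_1).
\ee
For the second limit take a real $K_1$ with $I=i$ and $J=1$. It is null and has $\chi=-1$.

For the first limit, use a complex basis in which $q_{\mu\nu}=\delta_{\mu\nu}$, and take the independent nonzero components of $K_1$ to be
\be
K_{0101}=K_{2323}=\lambda_1,\quad K_{0202}=K_{1313}=\lambda_2,\quad K_{0303}=K_{1212}=\lambda_3,\qquad\lambda_j=e^{2\pi ij/3}.
\ee
This tensor is traceless and null, because $\sum\lambda_j=\sum\lambda_j^2=0$. In $k_1\cdot k_1$ the coefficient of $\xi_0^4$ is $\sum\lambda_j^2=0$, and that of $\xi_0^2\xi_1^2$ is $4\lambda_2\lambda_3+2\lambda_1^2=6\lambda_1^2$. The others follow by symmetry, and
\be
\tfrac16\,k_1\cdot k_1=\xi_0^2\,\underbrace{\big(\lambda_1^2\xi_1^2+\lambda_2^2\xi_2^2+\lambda_3^2\xi_3^2\big)}_{A}+\underbrace{\lambda_1^2\xi_2^2\xi_3^2+\lambda_2^2\xi_1^2\xi_3^2+\lambda_3^2\xi_1^2\xi_2^2}_{A'} .
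\ee
The quadric $A$ has rank three and is irreducible. It does not divide $A'$, as one sees by setting $\xi_3=0$. This excludes a factor independent of $\xi_0$. A factorization $(A\xi_0+A_1)(\xi_0+A_2)$ would require $A_1=-AA_2$ and hence $A'=-AA_2^2$, which is also excluded. Thus $k_1\cdot k_1$ is irreducible, and so is $Q$ for large $t$. This proves Result~\ref{r1}.

\subsection{Changes of frame}\label{sec:frames}

We now specify the transformations that we allow. A \emph{local change of frame} near a solution is a covariant map
\be
(\tilde g,\tilde\phi)=\F(g,\phi),
\ee
given by smooth functions of the fields and finitely many of their derivatives, and defined for values of these near those of the solution. We require two properties. The field equations of the new theory must hold for $\F(g,\phi)$, and there must be a map $\F^-$ of the same kind with $\F^-(\F(g,\phi))=(g,\phi)$. Both properties need hold only on shell, meaning up to a linear differential operator acting on the original field equations.

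Every invertible local redefinition that relates two actions is of this type. The definition is wider, since $\F$ need not relate the actions and need not be onto. Both fields may be redefined, and the curvature and its derivatives may appear. An \emph{Einstein frame} is a local change of frame to a regular solution of a theory with constant $\tilde G_4$ and $\tilde G_5=0$, with $\tilde G_2$ and $\tilde G_3$ arbitrary.

Such maps cannot remove wave cones. More precisely, appendix~\ref{app:wkb} shows that
\be\label{div}
\text{if $Q$ is irreducible on a regular solution, then $p$ divides $\tilde p$,}
\ee
where $\tilde p$ is the characteristic polynomial of the new theory on the image solution. Together with Result~\ref{r1}, this gives our main conclusion.

\begin{result}\label{r2}
Suppose that a local change of frame maps a regular solution of a Horndeski theory, in a region of class $m$, to a regular solution of a Horndeski theory in a region of class $\tilde m$. Then $\tilde m\geq m$. In particular, invertible local redefinitions preserve the class, and no solution of class 1 or 2 has an Einstein frame in any neighbourhood, however small.
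\end{result}

To prove it, let $m\geq1$. Result~\ref{r1} provides backgrounds with irreducible $Q$ arbitrarily close to the given one. By appendix~\ref{app:formal}, they extend to solutions whose Taylor coefficients, up to any prescribed order, are arbitrarily close to the given ones. We can therefore choose such a solution in the domain of $\F$, with an image that is still regular and of class $\tilde m$.

On this solution $p$ divides $\tilde p$. Both polynomials are nonzero and of degree six, so they are proportional. By unique factorization, $\tilde q\propto q$ and $\tilde Q\propto Q$. In class 0 the quartic $\tilde Q$ is reducible, and hence $\tilde m\geq1$. If $m=2$, we choose the solution to have $\chi\neq0$ as well. Since the cones agree, $\tilde\chi\neq0$. This is impossible in classes 0 and 1, so $\tilde m=2$.

The statement is not empty. In class 1 one may pick any configuration with $\Delta>0$ and $K\neq0$ and solve the linear equation (\ref{deb}) for $\W$. In class 2, whenever $\Delta>0$, the quadric (\ref{quadric}) has real points with $K\neq0$. These backgrounds are regular by (\ref{cone}), and they extend to solutions by appendix~\ref{app:formal}.

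\subsection{Characterization of stirred theories}

\begin{result}\label{r3}
Let $\Omega$ be a nonempty open set of regular backgrounds of a Horndeski theory. The following statements are equivalent.
\begin{enumerate}
\item[(a)] $G_{5,X}=0$ and $\partial_X^2(G_4-XG_{5,\phi})^2=0$ throughout $\Omega$.
\item[(b)] The theory is stirred near every background in $\Omega$.
\item[(c)] Gravitational waves are not birefringent on any background in $\Omega$.
\item[(d)] The quartic $Q$ is reducible on every background in $\Omega$.
\item[(e)] There is an Einstein frame near every solution whose background is in $\Omega$.
\end{enumerate}
\end{result}

The values of $(\phi,X)$ attained in $\Omega$ form an open set, by appendix~\ref{app:formal}. If (a) fails, $\Omega$ therefore contains a background of class 1 or 2. By Result~\ref{r1} it contains one with irreducible $Q$, and there $K\neq0$. Thus (b), (c) and (d) fail, while (e) fails by Result~\ref{r2}.

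If (a) holds, then $K\equiv0$, which gives (b), (c) and (d). For (e) we use the known disformal map \cite{BL,ZKM}. The transformation $\tilde g=C(\phi)g+D(\phi)\Psi$ preserves the family of theories with $G_5=0$, and acts on the quartic function as $G_4=C\sqrt{1-2XD/C}\;\tilde G_4$. Write $\bar G_4^2=\alpha+\beta X$. Then $\alpha=a\bar G_4$ is positive because $\Delta>0$, and the invertible map
\be\label{EF}
\tilde g_{\mu\nu}=\sqrt\alpha\,\Big(g_{\mu\nu}-\frac{\beta}{2\alpha}\phi_{,\mu}\phi_{,\nu}\Big)
\ee
gives $\tilde G_4=\pm1$.

It remains to check that the image is regular. Subtracting the diffeomorphism with $\tilde g_{\mu\nu}\zeta^\nu=D\phi_{,\mu}\varphi$ removes the derivative of $\varphi$ from the linearization of (\ref{EF}). What is left is an algebraic triangular map, which multiplies $h$ by $C$ and $\varphi$ by $C/(C-2DX)$. The two principal symbols are therefore congruent, and $\tilde p\propto p$. This completes the proof.

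Thus, whenever an Einstein frame can be reached by a local map of any order, it can already be reached by the elementary map (\ref{EF}).

\section{Beyond Horndeski theories}\label{sec:beyond}

\subsection{Higher derivative theories}

Local changes of frame can be composed. The class is therefore well defined for any theory obtained from a Horndeski theory by an invertible local redefinition, and it does not depend on the representative. This covers the degenerate theories of quadratic class Ia, wherever their disformal map to quartic Horndeski is invertible \cite{BLN}, and the higher derivative families generated by the maps of refs.~\cite{TMM,Takahashi}. Near regular solutions, such a theory has an Einstein frame exactly when its Horndeski representative is DBI-like. None of these class Ia theories is locally equivalent to scalar-Gauss-Bonnet gravity with $f'\neq0$, or to any other theory of class 2.

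For quartic theories the criterion has a simple cosmological form. Let $M_*$ be the effective Planck mass and $c_T$ the speed of tensor modes. Then $M_*^2=2a$ and $c_T^2=\bar G_4/a$ \cite{KYY}, so that
\be
\partial_X\big(M_*^4c_T^2\big)=4\,\partial_X(a\bar G_4)=-8X\kappa .
\ee
A quartic theory is stirred, for $X>0$, precisely when $M_*^2c_T$ depends only on $\phi$. This combination is unchanged by a rescaling of the lapse. The same test therefore applies to the quartic theories beyond Horndeski that are related to Horndeski by an invertible map $g\to g+D(\phi,X)\Psi$ \cite{GLPV,CHKT}.

\subsection{Additional fields}

For $f(R)$ gravity, the Einstein frame is found by introducing a new scalar. One may ask whether extra fields could help here too. The proof of (\ref{div}) applies unchanged if the new theory has second order covariant equations for a metric and any number of scalars, with $\tilde p$ defined by (\ref{p}). For Einstein gravity coupled to $N$ scalars with a nondegenerate sigma model kinetic term, $\tilde p\propto(\tilde g^{\mu\nu}\xi_\mu\xi_\nu)^{N+2}$. This has no irreducible quartic factor. Hence a shaken theory cannot be embedded in such a model, or in any other whose characteristic polynomial is a nonzero product of factors of degree at most three.

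\section{Conclusions and outlook}\label{sec:concl}

We have debraided the full Horndeski action. The effective metric $q$ makes the metric equations solvable in closed form, and all remaining curvature couplings are governed by one tensor, $K$. The same tensor mixes scalar and tensor waves. Through this identification, a property of the field equations becomes a property of the wave cones, which local changes of variables cannot remove.

This establishes the relation between the Weyl coupling and the Einstein frame proposed in ref.~\cite{BZ}. It also refines the division into stirred and shaken theories, since quartic and quintic interactions turn out to be inequivalent in every local frame. For stability analyses, it shows that on generic backgrounds of a shaken theory the scalar has no acoustic metric of its own. One has to study the whole quartic (\ref{Q}).

The hypotheses mark the limits of these results. They concern open sets of backgrounds, and so do not forbid an Einstein frame for a symmetric sector, such as homogeneous and isotropic cosmologies. They concern maps of finite order. The order-by-order redefinitions of effective field theory are not restricted, except that in a shaken theory they cannot sum to a finite order map to an Einstein frame. Finally, we have assumed regularity on both sides of the map and worked in vacuum. The obstruction persists with matter for any change of frame that is defined on vacuum solutions and maps them to vacuum solutions.

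Non-local redefinitions remain open. It would also be interesting to compute the analogue of $K$ for degenerate theories that have no Horndeski representative.

\appendix

\section{Equations of motion}\label{app:eqs}

In this appendix indices are raised with $g$. Define $u=\phi_{,\mu}\theta^\mu$ and $\bar u=\phi_{,\mu}\bar\theta^\mu$, so that $\Psi=u\bar u$. We use the odd derivations $\D=\theta^\mu\nabla_\mu$ and $\iota=\phi^{,\mu}\partial/\partial\theta^\mu$, together with their barred versions. They satisfy
\be
\begin{gathered}
\bar\D u=-\Phi,\qquad\D\Phi=\tfrac12\bar\iota\R,\qquad\bar\D\Phi=-\tfrac12\iota\R,\qquad\D\R=\bar\D\R=0,\\
\iota u=-2X,\qquad\iota g=\bar u,\qquad\bar\iota g=-u,\qquad\iota\Phi=-\bar\D X,\qquad\bar\iota\Phi=\D X .
\end{gathered}
\ee
Any expression with five $\theta$'s or five $\bar\theta$'s vanishes. Consequently $\iota$ and $\bar\iota$ can be moved between the factors of a top form, as in an integration by parts.

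Refer the index of $\bar\theta$ to an orthonormal frame. Then $g$ is the vierbein, and its variation is $h$. The other variations are
\be
\delta\bar u=v\equiv\bar\D\delta\phi-\iota h,\qquad\delta X=-\bar\iota v,\qquad\delta\R=\D\varpi,\qquad\delta\Phi=\D v-\tfrac12\bar\iota\varpi,
\ee
where $\varpi=-2\bar\D h$ comes from the variation of the spin connection. Up to total derivatives,
\be
\delta L=hL_g+\delta\phi\,L_\phi+v\,(\D L_\Phi-\bar\iota L_X)+\varpi\,(\D L_\R-\tfrac12\bar\iota L_\Phi).
\ee
The Lagrangian (\ref{L}) obeys $L_{X\R}=\frac12L_{\Phi\Phi}$. As a result, all terms with $\D X$ or $\bar\iota\R$ cancel, and the two parentheses equal $u\J$ and $u\N$, with
\begin{align}
\J&=L_{Xg}+L_{\phi\Phi}=\sum_{n=0}^3j_n\Phi^ng^{3-n}+\big((G_{4,X}-\tfrac12G_{5,\phi})g-\tfrac12G_{5,X}\Phi\big)\R,\\
\N&=L_{\phi\R}+\tfrac12L_{g\Phi}=(\tfrac14G_3+\tfrac12G_{4,\phi})g^2+(G_{4,X}-\tfrac12G_{5,\phi})\Phi g-\tfrac14G_5\R-\tfrac14G_{5,X}\Phi^2 .
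\end{align}
The coefficients are
\be
j_0=\tfrac16(G_{2,X}+G_{3,\phi}),\quad j_1=\tfrac12G_{3,X}+G_{4,\phi X},\quad j_2=G_{4,XX}-\tfrac12G_{5,\phi X},\quad j_3=-\tfrac16G_{5,XX}.
\ee

The coefficient of $h$ is $L_g+\iota(u\J)+2\bar\D(u\N)$. Because $\J_\R=\N_\Phi$ and $\J_\Phi=2\N_X$, the terms with $\iota\R$ and $\iota\Phi$ cancel, leaving
\be
L_g-2X\J-2\Phi\N-\Psi(\J_g+2\N_\phi)=q\R+S .
\ee
Expanding the left hand side gives (\ref{q}) and (\ref{S}), with
\be
\begin{aligned}
d_1&=-G_{4,\phi}-XG_{3,X}-2XG_{4,\phi X},& d_2&=-G_{3,X}-4G_{4,\phi X}+G_{5,\phi\phi},\\
d_3&=\tfrac16(G_2-2XG_{2,X}-2XG_{3,\phi}),& d_4&=-\tfrac12G_{2,X}-G_{3,\phi}-G_{4,\phi\phi}.
\end{aligned}
\ee

The coefficient of $\delta\phi$ is $L_\phi+\Phi\J+u\bar\D\J$. The form
\be
\M=\sum_{n=0}^3\frac{j_{n,X}}{n+1}\Phi^{n+1}g^{3-n}+\tfrac12\big(j_1g^2+2j_2\Phi g+3j_3\Phi^2\big)\R-\tfrac18G_{5,X}\R^2
\ee
satisfies $\M_\Phi=\J_X$ and $\M_\R=\frac12\J_\Phi$. Hence $\bar\D\J=\bar u(\J_\phi+\M_g)-\iota\M$. Since $u\M=0$, we have $u\,\iota\M=-2X\M$, and
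\be\label{Ephi}
\E_\phi=\big[L_\phi+\Phi\J+\Psi(\J_\phi+\M_g)+2X\M\big].
\ee
The terms with curvature add up to $-\frac12S_\Phi\R-\frac14c\R^2$. The form $U$ is the expression in brackets evaluated at $\R=0$.

\section{Extension of backgrounds to solutions}\label{app:formal}

Denote the vacuum equations by $(\E^{\mu\nu},\E_\phi)$, where $\E^{\mu\nu}h_{\mu\nu}=[h(q\R+S)]$. Covariance gives the identity
\be\label{noether}
\nabla_\mu\E^{\mu\nu}=\E_\phi\,g^{\nu\mu}\phi_{,\mu}.
\ee
Fix a regular background. For $k\geq0$, the symbol defines a linear map $\sigma(\partial)$ from homogeneous polynomials $(h,\varphi)$ of degree $k+2$ in $x$ to homogeneous polynomials $(e^{\mu\nu},e)$ of degree $k$. We claim that its image consists of all polynomials with $\partial_\mu e^{\mu\nu}=0$.

Pair polynomials in $\xi$ with polynomials in $x$ by setting $\xi=\partial$. Since $\sigma$ is symmetric, the annihilator of the image consists of the polynomials $(h(\xi),\varphi(\xi))$ of degree $k$ in the kernel of $\sigma(\xi)$. As $p\not\equiv0$, such an element is pure gauge for generic $\xi$. Thus $\varphi=0$ and $h_{\mu\nu}=\xi_{(\mu}\zeta_{\nu)}$ with $\zeta$ rational. The identity $\xi_\nu^2\zeta_\mu=2\xi_\nu h_{\mu\nu}-\xi_\mu h_{\nu\nu}$ (no sum) holds for every $\nu$, so $\zeta$ is a polynomial. The annihilator of these pure gauge elements is the space $\partial_\mu e^{\mu\nu}=0$, which proves the claim.

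For $k=0$ the claim says that the eleven field equations have independent differentials with respect to the thirty variables $(\Phi,\R)$. By the implicit function theorem, $(\phi,\phi_{,\mu})$ can be varied freely, and for each value the nearby backgrounds form a manifold of dimension 19.

For $k\geq1$, suppose that the equations hold up to terms of order $x^k$. By (\ref{noether}), the leading term of $\E^{\mu\nu}$ has zero divergence. The Taylor coefficients of the fields of order $k+2$ enter at this order through $\sigma(\partial)$, and do not affect lower orders. They can therefore be chosen to cancel the leading terms. By induction, every regular background extends to a solution.

At each step we solve a linear system whose matrix and right hand side depend continuously on the lower coefficients, and whose matrix maps onto a fixed space. Its solution can be chosen continuously near any given one. Hence, given a regular solution and an integer $N$, all sufficiently close backgrounds extend to solutions that are close to the given one up to order $N$.

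\section{Wave cones under a change of frame}\label{app:wkb}

The invariance of the characteristic variety under differential equivalence is a standard fact in the theory of $D$-modules \cite{Hotta}. Characteristics have also been used to test the invertibility of field redefinitions \cite{BITY}. Here we give a direct proof of the version (\ref{div}) that we need, which has to allow for gauge symmetry and for a one-sided inverse.

Fix a regular solution and a complex covector $\xi$ with $\xi_0\neq0$. Consider formal high frequency series
\be\label{wkb}
w=e^{\omega s(x)}\sum_{n\geq n_0}\omega^{-n}w_n(x),\qquad ds(0)=\xi,
\ee
where $s$ and $w_n$ are complex formal power series. Differential operators of finite order act on the series with a given $s$. A square operator whose principal symbol is invertible at $(0,\xi)$ acts bijectively, since one can solve for the $w_n$ recursively. This applies to the map $\zeta\mapsto(\mathcal L_\zeta g)_{0\mu}$, whose symbol has determinant proportional to $\xi_0^4$. Every series can therefore be brought to the axial gauge, and a nonzero series in that gauge is not pure gauge.

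\begin{enumerate}
\item \emph{If $p(\xi)\neq0$, every series (\ref{wkb}) that solves the linearized equations is pure gauge.} In the axial gauge, the $ij$ and scalar equations form a square system. Its symbol is invertible by (\ref{p}), so the series vanishes.

\item \emph{If $p(\xi)=0$ and $\partial p/\partial\xi\neq0$, there is a series that solves the linearized equations and is not pure gauge.} We apply the construction of Lax \cite{Lax} to the same square system, whose symbol we call $M(x,\xi)$. Since the zero of $\det M$ is simple, the equation $\det M(x,ds)=0$ has a formal solution with $ds(0)=\xi$, and $M(x,ds)$ has corank one. Let $r$ and $l$ be its right and left null vectors.

At each order one has to solve $Mw_n=f_n$, with $f_n$ built from $w_{n-1}$ and $w_{n-2}$. The solvability condition $lf_n=0$ is a linear transport equation for the component of $w_{n-1}$ along $r$. Its vector field is $l(\partial M/\partial\xi_\mu)r$, which is proportional to $\partial\det M/\partial\xi_\mu$ and does not vanish. All orders can thus be solved, with $w_0(0)\neq0$.

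The remaining equations follow from the linearization of (\ref{noether}). This is now a homogeneous first order system for $\delta\E^{0\mu}$, whose symbol has determinant $\xi_0^4\neq0$. Hence $\delta\E^{0\mu}=0$.
\end{enumerate}

Now let $\xi$ be a simple zero of $p$ with $\xi_0\neq0$, and suppose that $\tilde p(\xi)\neq0$. Take the series $w$ provided by the second statement, and denote linearization by a prime. The series $\F'w$ has the same phase and solves the linearized equations of the new theory. By the first statement, applied to that theory, $\F'w=\mathcal L_\zeta(\tilde g,\tilde\phi)$ for some series $\zeta$. The on-shell inverse relation and the covariance of $\F^-$ then give
\be
w=(\F^-)'\F'w=(\F^-)'\mathcal L_\zeta(\tilde g,\tilde\phi)=\mathcal L_\zeta(g,\phi).
\ee
This contradicts the choice of $w$, so $\tilde p(\xi)=0$.

If $Q$ is irreducible, then $p=\xi^2Q$ is a product of two distinct irreducible polynomials, neither of them linear. Its simple zeros with $\xi_0\neq0$ are dense in its zero set. Therefore $\tilde p$ vanishes on the whole zero set of $p$, and the Nullstellensatz gives (\ref{div}).

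\end{document}
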